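\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\title[Rough bilinear singular integrals on the line]{Endpoint estimates for rough bilinear singular integrals on the line below the Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bilinear singular integral $T_\Omega$ of Coifman and Meyer near $L^1(\bbr)\times L^1(\bbr)$. For every bounded $\Omega$ of mean zero on the circle, we prove a weak-type estimate on $L(\log L)^{1/4}\times L(\log L)^{1/4}$, and we show that the norm from $L^p\times L^p$ to $L^{p/2,\infty}$ is $O((p-1)^{-1/2})$. Both statements are false in higher dimensions. We also obtain the weak type $(1,1,\frac12)$ with half the logarithmic smoothness required by the Dini condition. A doubly logarithmic loss is shown to be unavoidable, and the exact rate remains undetermined. The main tool is a spectral gap for averages over the affine group that needs no Diophantine assumption.
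\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and let $\Omega$ be a bounded Borel function on $\bbs^{2n-1}$ with integral zero. Setting $K(Y):=\Omega(Y/|Y|)|Y|^{-2n}$, we define the rough bilinear singular integral by
\begin{equation}\label{defT}
T_\Omega(f_1,f_2)(x):=\mathrm{p.v.}\iint_{\bbr^n\times\bbr^n}K(x-y,x-z)f_1(y)f_2(z)\,dy\,dz
\end{equation}
for Schwartz functions $f_1,f_2$. We denote by $\vartheta_\Omega(\delta)$ the supremum of $|\Omega(Y)-\Omega(Y')|$ over points of the sphere at geodesic distance at most $\delta$. The exponents $p_1,p_2,p$ are always related by $1/p=1/p_1+1/p_2$.

The operator was introduced for $n=1$ by Coifman and Meyer \cite{CM}. Its boundedness without any smoothness of $\Omega$ is due to Grafakos, He, and Honz\'ik.

\begin{knownthm}[\cite{GHH}]\label{thmA}
If $1<p_1,p_2<\infty$, then $T_\Omega$ is bounded from $L^{p_1}(\bbr^n)\times L^{p_2}(\bbr^n)$ to $L^p(\bbr^n)$. Moreover,
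$$\Vert T_\Omega(f_1,f_2)\Vert_{1}\le C_n\Vert\Omega\Vert_\infty\Vert f_1\Vert_2\Vert f_2\Vert_2 .$$
\end{knownthm}

We use this inequality to extend $T_\Omega$ to $L^2\times L^2$.

The endpoint estimate $L^1\times L^1\to L^{1/2,\infty}$ holds for Lipschitz $\Omega$ by Grafakos and Torres \cite{GT}. By Lu and Zhang \cite{LZ} it holds under the Dini condition
\begin{equation}\label{dini}
\int_0^{1/2}\vartheta_\Omega(\delta)\,\frac{d\delta}{\delta}<\infty .
\end{equation}
In the linear theory no smoothness is needed for the weak type $(1,1)$, as was shown by Christ and Rubio de Francia \cite{CR} and Seeger \cite{Se}. The bilinear situation is different. Counterexamples with unbounded $\Omega$ were given by Grafakos, He, and Slav\'ikov\'a \cite{GHS}, and bounded kernels were treated recently by Honz\'ik and by Cen. To state their results, let
$$\mathcal N_n(p_1,p_2):=\sup\Big\{\Vert T_\Omega\Vert_{L^{p_1}(\bbr^n)\times L^{p_2}(\bbr^n)\to L^{p,\infty}(\bbr^n)}:\ |\Omega|\le1,\ \int\Omega=0\Big\}.$$

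\begin{knownthm}\label{thmB}
Let $1\le p_1\le p_2\le2$.
\begin{enumerate}
\item \textup{\cite{Ho}} For every $n\ge1$ there is a bounded $\Omega$ such that $T_\Omega$ does not map $L^1\times L^1$ to $L^{1/2,\infty}$.
\item \textup{\cite{Ce1,Ce2}} If $p_2>1$, then $\mathcal N_n(p_1,p_2)<\infty$ for every $n\ge1$.
\item \textup{\cite[(1.18)]{Ce2}} If $p_2>1$ and $n\ge2$, then $\mathcal N_n(p_1,p_2)\sim_n p_2'$.
\end{enumerate}
\end{knownthm}

The last assertion leaves out the original case $n=1$, and it is natural to ask whether the line obeys the same law. Both \eqref{dini} and the order $p_2'$ correspond to a count of scales. Given a Calder\'on--Zygmund cube, the part of the operator living at $2^s$ times its side-length makes a bounded contribution for each $s\in\bbn$. If $\Omega$ oscillates at frequency $2^L$, the cancellation of the bad function improves on this only for $s\gtrsim L$, so that a factor $L$ is lost. When $n\ge2$, the contributions of that many scales can really add up.

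We show that this cannot happen on the line. There the $s$-th scale gains a factor $2^{-cs^2/L}$, and only $\sqrt L$ scales are lost. For $a\ge0$ let
$$\Phi_a(t):=\min\{t,t^2\}\,\big(\log(e+t)\big)^a .$$
Our first result is

\begin{theorem}\label{thmorlicz}
Let $n=1$ and $|\Omega|\le1$. Suppose that $a_1,a_2\ge0$ and $a_1+a_2\ge\frac12$, with strict inequality if $a_1a_2=0$. Then
\begin{equation}\label{orlicz}
\big|\{|T_\Omega(f_1,f_2)|>\lambda_1\lambda_2\}\big|\lesssim_{a_1,a_2}\sum_{i=1}^2\int_\bbr\Phi_{a_i}\Big(\frac{|f_i(x)|}{\lambda_i}\Big)\,dx
\end{equation}
for all $\lambda_1,\lambda_2>0$ and $f_1,f_2\in L^2(\bbr)$.
\end{theorem}

Since $\Phi_a(t)\lesssim_a(q')^at^q$ for $1<q\le2$, Theorem \ref{thmB}\,(3) shows that \eqref{orlicz} is false for $n\ge2$ whenever $a_1+a_2<1$. The next theorem answers the question above in the negative.

\begin{theorem}\label{thmnorm}
Let $1\le p_1\le p_2\le2$ and $p_2>1$. Then
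$$\log p_2'\lesssim\mathcal N_1(p_1,p_2)\lesssim\sqrt{p_2'}.$$
\end{theorem}

At the endpoint itself, we can go below the Dini condition.

\begin{theorem}\label{thmdini}
Let $n=1$. Then
$$\Vert T_\Omega\Vert_{L^1\times L^1\to L^{1/2,\infty}}\lesssim\Vert\Omega\Vert_\infty+\int_0^{1/2}\frac{\vartheta_\Omega(\delta)}{\sqrt{\log(1/\delta)}}\,\frac{d\delta}{\delta}.$$
\end{theorem}

Thus $\vartheta_\Omega(\delta)=O((\log\frac1\delta)^{-\gamma})$ is sufficient for every $\gamma>\frac12$, whereas \eqref{dini} asks for $\gamma>1$. In the opposite direction we have the following.

\begin{theorem}\label{thmneg}
Let $n=1$ and let $a_1,a_2,\gamma\ge0$ satisfy $a_1+a_2+\gamma<1$. There is a continuous $\Omega$ of mean zero with $\vartheta_\Omega(\delta)=O((\log\log\frac1\delta)^{-\gamma})$ as $\delta\to0$, for which \eqref{orlicz} fails when $\Phi_{a_i}(t)$ is replaced by $t(\log\log(e^e+t))^{a_i}$.
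\end{theorem}

We do not close the gap between the double logarithm and the square root of the logarithm, and we do not claim that the exponent $\frac12$ is optimal. The lower bounds come from a quantitative form of Honz\'ik's arithmetic construction \cite{Ho}. The main contribution of this paper is the upper bounds.

Let us describe their proof. On the line, $K(x-y,x-z)$ is, as a function of $x$, an affine image of one fixed profile; this coordinate is also used in \cite{Ho}. A single scale of $T_\Omega$ is therefore an average over the affine group. The group is amenable, so the average may have almost invariant vectors, and the point is to show that their frequencies must be very high. Spectral gaps of a related kind were obtained by Bourgain and Yehudayoff \cite{BY} and by Lindenstrauss and Varj\'u \cite{LV}. In our setting the measure is determined by $f_1$ and $f_2$, and nothing is known about it below the scale $2^{-s}$.

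We reduce the problem to the Fourier decay of a product of about $L/s$ independent differences $z-y$. Such products appear in the work of Bourgain \cite{Bo}, Petridis and Shparlinski \cite{PS}, and Orponen, de Saxc\'e, and Shmerkin \cite{OSS}. We need a bound that loses very little with each factor, and we obtain it from positive definiteness. The grouping of the bad intervals by $s$, and the splitting into an $L^1$ part and an $L^2$ part, follow Fefferman \cite{Fe}, Christ \cite{Ch}, and Seeger \cite{Se}. Logarithmic coordinates, which appear in Lemma \ref{lemhigh}, were used for this operator by Cen \cite{Ce1}. Of the results quoted above, our proofs use only Theorem \ref{thmA}.

\medskip

{\bf Notation.}
From now on $n=1$. We write $e(t):=e^{2\pi it}$ and $\wh f(\xi):=\int f(x)e(-x\xi)\,dx$, and $q'$ is the exponent conjugate to $q$. The notation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$, unless a dependence is indicated, and $A\sim B$ means $A\lesssim B\lesssim A$. The letter $c$ stands for a small positive absolute constant that may change from line to line. For an interval $U$, we denote by $\lambda U$ its concentric dilate and by $\chi_U$ its characteristic function.

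\section{Preliminaries}

\subsection{Affine form of the kernel}

Assume $|\Omega|\le1$. By approximation, if $f_1,f_2\in L^2$ and one of them has compact support, then \eqref{defT} holds as an absolutely convergent integral for almost every $x$ outside that support.

Let $\omega_\Omega(t):=K(t,t-1)$. By homogeneity,
$$K(x-y,x-z)=\frac1{(z-y)^2}\,\omega_\Omega\Big(\frac{x-y}{z-y}\Big),\qquad y<z .$$
For a function $\omega$ on $\bbr$ we put $\Vert\omega\Vert_*:=\sup_t(1+t^2)|\omega(t)|$, so that $\Vert\omega_\Omega\Vert_*\lesssim1$.

Fix a smooth function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and let $P_\Lambda$ be the Fourier multiplier given by its dilate by $\Lambda\ge1$. Then
\begin{equation}\label{smoothing}
\Vert P_\Lambda\omega\Vert_*+\Lambda^{-1}\Vert(P_\Lambda\omega)'\Vert_*\lesssim\Vert\omega\Vert_* .
\end{equation}
Set $\vartheta(\delta):=\delta+\vartheta_\Omega(\delta)$, which is nondecreasing and subadditive. The direction of $(t,t-1)$ turns with speed at most $2$, and hence
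$$(1+t^2)|\omega_\Omega(t-h)-\omega_\Omega(t)|\lesssim(1+|h|)^2\vartheta(|h|)\le(1+\Lambda|h|)^3\vartheta(1/\Lambda).$$
Integrating against the kernel of $P_\Lambda$, we get
\begin{equation}\label{jackson}
\Vert\omega_\Omega-P_\Lambda\omega_\Omega\Vert_*\lesssim\vartheta(1/\Lambda).
\end{equation}

\subsection{Whitney decomposition}

A \emph{Whitney pair} $W=(I,J)$ consists of two dyadic intervals of equal length, with $J$ to the right of $I$, which are not adjacent but have adjacent parents. The squares $I\times J$ partition $\{y<z\}$. We have $|I|\le z-y\le4|I|$ on $I\times J$, and each $I$ is the first member of at most two pairs.

For integrable $u,v$ supported in $I,J$, respectively, we define
$$A(\omega,u,v)(x):=\iint\omega\Big(\frac{x-y}{z-y}\Big)\frac{u(y)v(z)}{(z-y)^2}\,dy\,dz .$$
With $m:=\Vert u\Vert_1\Vert v\Vert_1/|I|$, we have
\begin{equation}\label{size}
|A(\omega,u,v)(x)|\lesssim\Vert\omega\Vert_*\,\frac{m}{|I|}\Big(1+\frac{\dist(x,I)}{|I|}\Big)^{-2}
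\end{equation}
and
\begin{equation}\label{fourier}
\wh{A(\omega,u,v)}(\eta)=\iint\wh\omega\big((z-y)\eta\big)e(-y\eta)\frac{u(y)v(z)}{z-y}\,dy\,dz .
\end{equation}

\subsection{The double large sieve}

The following lemma is a form of an inequality of Bombieri and Iwaniec \cite{BI}. We include the short proof.

\begin{lemma}\label{lemsieve}
Let $|\zeta|\ge1$ and let $\rho$ be a probability measure on $\{X\in\bbr^2:|X|\le2\}$. Suppose that every disc of radius $1/|\zeta|$ has $\rho$-measure at most $\beta$. Then the operator on $L^2(\rho)$ with kernel $e(\zeta\det(X,X'))$ has norm $\lesssim|\zeta|\beta$.
\end{lemma}

\begin{proof}
The operator sends $h$ to $\wh{h\rho}(\zeta X^\perp)$, where $X^\perp:=(X_2,-X_1)$. Take $\varphi\in C_c^\infty(\bbr^2)$ equal to $1$ for $|X|\le2$. Then $\wh{h\rho}=\wh{h\rho}\ast\wh\varphi$, so that $|\wh{h\rho}|^2\lesssim|\wh{h\rho}|^2\ast|\wh\varphi|$. With $G(\xi):=(1+|\xi|^2)^{-2}$, the rapid decay of $\wh\varphi$ gives
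$$\int|\wh\varphi(\zeta X^\perp-\xi)|\,d\rho(X)\lesssim\beta\,G(\xi/\zeta).$$
Therefore
\begin{align*}
\int|\wh{h\rho}(\zeta X^\perp)|^2\,d\rho(X)&\lesssim\beta\int|\wh{h\rho}(\xi)|^2G(\xi/\zeta)\,d\xi\\
&=\beta\zeta^2\iint\wh G\big(\zeta(X-X')\big)h(X)\overline{h(X')}\,d\rho(X)\,d\rho(X').
\end{align*}
Since $\wh G$ is bounded and rapidly decreasing, Schur's test bounds the double integral by $C\beta\Vert h\Vert_{L^2(\rho)}^2$.
\end{proof}

\section{Key Estimates}

Throughout this section $s\in\bbn$ is fixed and $N:=2^s$. The implicit constants in the conclusions depend only on those in the hypotheses.

\subsection{A spectral gap for the affine group}

Let $\mu$ and $\nu$ be probability measures on $[0,1]$ and $[2,4]$, respectively, such that
\begin{equation}\label{spread}
\mu(U)+\nu(U)\lesssim N^{1/16}|U|\qquad\text{for all intervals $U$ with }|U|\ge1/N .
\end{equation}
We regard $(y,z)$ as a random point with law $\mu\times\nu$ and put $r:=z-y\in[1,4]$. Subscripts indicate independent copies, and $\E$ denotes the expectation. Given a measurable function $\kappa=\kappa(y,z)$ with $|\kappa|\le1$, we define a contraction on $L^2(\bbr)$ by
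$$Sg(\eta):=\E\big[\kappa\,r^{1/2}g(r\eta)\,e(-y\eta)\big].$$

\begin{proposition}\label{propgap}
Let $L\ge s$. If $g\in L^2(\bbr)$ is supported in $\{N^{1/2}\le|\xi|\le2^L\}$, then
$$\Vert Sg\Vert_2\lesssim2^{-s^2/(192L)}\Vert g\Vert_2 .$$
\end{proposition}

The proof rests on two lemmas. Since $S$ is a contraction, we may assume $N\ge256$. Let $X:=(1/r,y/r)\in\bbr^2$, and for $\zeta\in\bbr$ let $\mathcal E_\zeta$ be the operator on $L^2(\mu\times\nu)$ with kernel
$$e\big(\zeta\det(X_1,X_2)\big)=e\Big(\zeta\,\frac{y_2-y_1}{r_1r_2}\Big).$$
It is self-adjoint and its Hilbert--Schmidt norm is $1$. Hence $\Psi(\zeta):=\operatorname{tr}\mathcal E_\zeta^4$ satisfies
\begin{equation}\label{trace}
\Vert\mathcal E_\zeta\Vert^4\le\Psi(\zeta)\le\Vert\mathcal E_\zeta\Vert^2\le1 .
\end{equation}
Moreover, $\Psi$ is positive definite. Indeed, $\Psi(\zeta)=\E\,e(\zeta Y)$ with the real random variable
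$$Y:=\det(X_1,X_2)+\det(X_2,X_3)+\det(X_3,X_4)+\det(X_4,X_1).$$

The first lemma dominates $S^*S$ by a multiplication operator.

\begin{lemma}\label{lemexchange}
For every $g\in L^2(\bbr)$,
$$\Vert Sg\Vert_2^2\le\int_\bbr|g(\xi)|^2\,\E\big[\Psi(r\xi)^{1/4}\big]\,d\xi .$$
\end{lemma}

\begin{proof}
We have the absolutely convergent expression
$$\Vert Sg\Vert_2^2=\E\int\kappa_1\overline{\kappa_2}\,(r_1r_2)^{1/2}g(r_1\eta)\overline{g(r_2\eta)}\,e\big((y_2-y_1)\eta\big)\,d\eta .$$
Substitute $\eta=\zeta/(r_1r_2)$. Then $g(r_1\eta)=g(\zeta/r_2)$ depends only on the second point, and $g(r_2\eta)=g(\zeta/r_1)$ only on the first. With $h_\zeta(y,z):=\kappa\,r^{-1/2}\overline{g(\zeta/r)}$, we obtain
\begin{align*}
\Vert Sg\Vert_2^2&=\int\E\Big[h_\zeta(y_1,z_1)\overline{h_\zeta(y_2,z_2)}\,e\big(\zeta\det(X_1,X_2)\big)\Big]\,d\zeta\\
&\le\int\Vert\mathcal E_\zeta\Vert\;\E\big[r^{-1}|g(\zeta/r)|^2\big]\,d\zeta .
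\end{align*}
It remains to put $\zeta=r\xi$ and to use \eqref{trace}.
\end{proof}

Let $\Psi_0:=\Psi$ and $\Psi_k(\xi):=\E\,\Psi(r_1\cdots r_k\xi)$. The second lemma says that each factor $r_i$ enlarges the range in which $\Psi_k$ is small by a factor $N^{1/2}$, at an additive cost.

\begin{lemma}\label{lemdescent}
There is a constant $C_1$ such that for all $k\ge0$,
$$\Psi_k(\xi)\le C_1(k+1)N^{-1/4}\qquad\text{if }\ N^{1/4}\le|\xi|\le N^{7/4+k/2}.$$
\end{lemma}

\begin{proof}
The map $(y,z)\mapsto X$ is bi-Lipschitz on $[0,1]\times[2,4]$. By \eqref{spread}, Lemma \ref{lemsieve} applies to the law of $X$ with $\zeta=\xi$ and $\beta\lesssim N^{1/8}\max\{|\xi|^{-2},N^{-2}\}$. Thus $\Vert\mathcal E_\xi\Vert\lesssim N^{-1/8}$ for $N^{1/4}\le|\xi|\le N^{7/4}$, and the case $k=0$ follows from \eqref{trace}.

Assume the assertion for $k$. If $N^{1/4}\le|\xi|\le N^{5/4}$, then $N^{1/4}\le|r\xi|\le N^{7/4}$, and the bound for $\Psi_{k+1}(\xi)=\E\,\Psi_k(r\xi)$ is immediate. So let
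$$N^{5/4}<|\xi|\le N^{7/4+(k+1)/2}.$$
We have $\Psi_k(\xi)=\E\,e(\xi Z)$, where $Z$ is the product of $Y$ and $k$ further independent copies of $r$. Since $y$ and $z$ are independent,
\begin{equation}\label{posdef}
\Psi_{k+1}(\xi)=\E\big[\wh\mu(\xi Z)\overline{\wh\nu(\xi Z)}\big]\le\tfrac12\E|\wh\mu(\xi Z)|^2+\tfrac12\E|\wh\nu(\xi Z)|^2 .
\end{equation}
Cover $[0,1]$ by $O(N^{1/2})$ disjoint intervals $U$ of length $N^{-1/2}$, and discard those with $\mu(U)=0$. The Cauchy--Schwarz inequality gives $|\wh\mu|^2\le\sum_U\mu(U)^{-1}|\wh{\chi_U\mu}|^2$, whence
$$\E|\wh\mu(\xi Z)|^2\le\sum_U\frac1{\mu(U)}\iint_{U\times U}\Psi_k\big(\xi(y-y')\big)\,d\mu(y)\,d\mu(y').$$
The right-hand side is an average with respect to a probability measure on pairs $(y,y')$. By \eqref{spread}, the pairs with $|y-y'|\le1/N$ have probability
$$O\big(N^{1/2}\cdot N^{1/16}\cdot N^{-1}\big)\le C_1N^{-1/4},$$
and for them we use $\Psi_k\le1$. For all other pairs we have $N^{1/4}\le|\xi(y-y')|\le N^{7/4+k/2}$, and the induction hypothesis applies. Hence $\E|\wh\mu(\xi Z)|^2\le C_1(k+2)N^{-1/4}$. The same argument applies to $\nu$, and \eqref{posdef} completes the induction.
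\end{proof}

\begin{proof}[Proof of Proposition \ref{propgap}]
Let $N^{1/2}\le\Lambda\le2^L$ and let $\Pi$ be multiplication by the characteristic function of $\{\Lambda\le|\xi|<2\Lambda\}$. The function $S\Pi g$ is supported in $\{\Lambda/4\le|\eta|\le2\Lambda\}$. These sets have bounded overlap as $\Lambda$ runs through $2^iN^{1/2}$, $i\ge0$, so it suffices to estimate $\alpha:=\Vert S\Pi\Vert\le1$.

For $\varphi\ge0$, the Cauchy--Schwarz inequality and a change of variables give
\begin{align*}
\int|Sg|^2\varphi&\le\int|g(\xi)|^2\,\E\,\varphi(\xi/r)\,d\xi,\\
\int|S^*g|^2\varphi&\le\int|g(\xi)|^2\,\E\,\varphi(r\xi)\,d\xi .
\end{align*}
For $k\ge1$, the operator $S\Pi(\Pi S^*S\Pi)^{k-1}$ has norm $\alpha^{2k-1}$. We apply Lemma \ref{lemexchange} to its leftmost factor and the two inequalities above to the others. Together with Jensen's inequality, this yields
$$\alpha^{4k-2}\le\sup_{\Lambda\le|\xi|<2\Lambda}\E\bigg[\Psi\Big(\frac{r_1\cdots r_k\,\xi}{r_{k+1}\cdots r_{2k-1}}\Big)^{1/4}\bigg]\le\sup_{4^{1-k}\Lambda\le|\zeta|\le2\Lambda}\Psi_k(\zeta)^{1/4}.$$

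Choose $k\ge1$ with $N^{(k-1)/2}<\Lambda\le N^{k/2}$. As $N\ge256$, we have $4^{k-1}\le\Lambda^{1/2}$. Thus every $\zeta$ in the last supremum satisfies $N^{1/4}\le|\zeta|\le N^{7/4+k/2}$, and Lemma \ref{lemdescent} gives
$$\alpha^{16k}\le C_1(k+1)N^{-1/4}.$$
Hence $\alpha\lesssim2^{-s/(64k)}$. Since $k\le2L/s+1\le3L/s$, the proposition follows.
\end{proof}

\subsection{Sums over Whitney pairs}

Let $\WW$ be a finite set of Whitney pairs. For each $W=(I,J)\in\WW$, let $u_W,v_W$ be integrable functions supported in $I,J$, and put
$$m_W:=\frac{\Vert u_W\Vert_1\Vert v_W\Vert_1}{|I|},\qquad M_W:=m_W+\frac{|I|}{N}.$$
We call the family $(u,v)=(u_W,v_W)_{W\in\WW}$ \emph{$s$-admissible} if, for all intervals $U$,
\begin{align}
\int_U\big(|u_W|+|v_W|\big)&\lesssim|U|\qquad\text{whenever }|U|\ge|I|/N,\label{adm1}\\
\sum_{W\in\WW:\,I\subset U}M_W&\lesssim|U|.\label{adm2}
\end{align}
Both conditions survive when $|u_W|$ and $|v_W|$ are decreased. We write
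$$\mathbf A(\omega,u,v):=\sum_{W\in\WW}A(\omega,u_W,v_W).$$

\begin{proposition}\label{propmulti}
Let $(u,v)$ be $s$-admissible and let $s\le L\le s^2$. Suppose that $\Vert\omega\Vert_*\le1$, that $\wh\omega(\xi)=0$ for $|\xi|\le N^{1/2}$, and that at least one of the following holds:
\begin{enumerate}
\item[(i)] $\wh\omega(\xi)=0$ for $|\xi|\ge2^{L+1}$;
\item[(ii)] $|u_W|\le2^L$ for all $W$;
\item[(iii)] $|v_W|\le2^L$ for all $W$.
\end{enumerate}
Then $\mathbf A(\omega,u,v)=F+G$, where
$$\Vert F\Vert_1\lesssim2^{-cs^2/L}\sum_Wm_W,\qquad\Vert G\Vert_2^2\lesssim2^{-cs}\sum_WM_W .$$
\end{proposition}

In the cases (ii) and (iii) there is no upper bound on the frequencies of $\omega$. The next lemma removes those that are large compared with the height of one input.

\begin{lemma}\label{lemhigh}
Let $(u,v)$ be $s$-admissible, with $|v_W|\le H$ for all $W$. If $\Vert\omega\Vert_*\le1$ and $\wh\omega(\xi)=0$ for $|\xi|\le\Lambda$, where $\Lambda\ge H^2N^9$, then
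$$\Vert\mathbf A(\omega,u,v)\Vert_2^2\lesssim\frac sN\sum_WM_W .$$
\end{lemma}

\begin{proof}
Write $A(\omega,u_W,v_W)=\int u_W(y)\phi_{W,y}\,dy$, where
$$\phi_{W,y}(x):=\int\omega\Big(\frac{x-y}{z-y}\Big)\frac{v_W(z)}{(z-y)^2}\,dz,\qquad y\in I,$$
and let $\beta_W:=\Vert v_W\Vert_1/|I|\lesssim1$. For $W'=(I',J')$ with $|I'|\le|I|$ and $y'\in I'$, we claim that
\begin{align}
|\langle\phi_{W,y},\phi_{W',y'}\rangle|&\lesssim\frac{\beta_W\beta_{W'}}{|I|}\Big(1+\frac{|y-y'|}{|I|}\Big)^{-2},\label{ip1}\\
|\langle\phi_{W,y},\phi_{W',y'}\rangle|&\lesssim H\big(\Lambda\,|I|\,|y-y'|\big)^{-1/2}.\label{ip2}
\end{align}
The first bound holds because $|\phi_{W,y}|$ is at most $C\beta_W$ times the Poisson kernel of width $|I|$ centered at $y$.

For \eqref{ip2} we use Plancherel's theorem. We treat the positive frequencies, the negative ones being identical. Putting $z-y=e^\sigma$, we have
\begin{equation}\label{logcoord}
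e^{\tau/2}\wh{\phi_{W,y}}(e^\tau)=e(-ye^\tau)\int R(\tau+\sigma)V(\sigma)\,d\sigma,
\end{equation}
where $R(\tau):=e^{\tau/2}\wh\omega(e^\tau)$ and $V(\sigma):=e^{-\sigma/2}v_W(y+e^\sigma)$. Here $\Vert R\Vert_2\lesssim1$ and $\Vert V\Vert_2^2\lesssim H/|I|$, and $V$ is supported in $[\log|I|,\log(4|I|)]$.

For $\tau\in[l,l+1]$, $l\in\bbz$, we may replace $R$ by its restriction $R_l$ to $l+\log|I|+[0,3]$. On $[l,l+1]$, the integral in \eqref{logcoord} therefore agrees with a function whose Fourier transform has $L^1$ norm at most $\Vert R_l\Vert_2\Vert V\Vert_2$. Define $R_l'$ and $V'$ in the same way for $(W',y')$. By van der Corput's lemma with the second derivative,
$$\Big|\int_l^{l+1}e\big((y'-y)e^\tau+\theta\tau\big)\,d\tau\Big|\lesssim\big(|y-y'|e^l\big)^{-1/2}$$
uniformly in $\theta\in\bbr$. By Fourier inversion, the frequencies in $[e^l,e^{l+1}]$ thus contribute at most
$$C\big(|y-y'|e^l\big)^{-1/2}\Vert R_l\Vert_2\Vert R_l'\Vert_2\,\frac{H}{(|I||I'|)^{1/2}}$$
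to the inner product. The contribution vanishes unless $e^{l+1}\ge\Lambda/(4|I'|)$. Since $\sum_l\Vert R_l\Vert_2\Vert R_l'\Vert_2\lesssim1$, we obtain \eqref{ip2}.

Now fix $W$ and $y\in I$, and consider
\begin{equation}\label{rowsum}
\sum_{W':\,|I'|\le|I|}\int|u_{W'}(y')|\,|\langle\phi_{W,y},\phi_{W',y'}\rangle|\,dy' .
\end{equation}
The measure $\rho:=\sum_{|I'|\le|I|}\beta_{W'}|u_{W'}(y')|\,dy'$ satisfies $\rho(U)\lesssim s|U|$ for every interval $U$ with $|U|\ge|I|/N$. Indeed, the intervals $I'$ that meet $U$ and are not longer than $U$ lie in $3U$, and \eqref{adm2} applies to them. There are $O(s)$ other pairs $W'$ with $I'$ meeting $U$, and each contributes $O(|U|)$ by \eqref{adm1}.

It follows from \eqref{ip1} that the regions $|y-y'|\le|I|/N$ and $|y-y'|\ge N|I|$ contribute $O(\beta_Ws/N)$ to \eqref{rowsum}. In the remaining region the inner product is $O(N^{-4}/|I|)$ by \eqref{ip2}, while
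$$\sum_{W':\,I'\subset5NI}\Vert u_{W'}\Vert_1\lesssim N\sum_{W':\,I'\subset5NI}M_{W'}\lesssim N^2|I|.$$
Hence \eqref{rowsum} is $O(\beta_Ws/N+N^{-2})$. Integrating against $|u_W(y)|$ gives $O(sM_W/N)$. We sum over $W$ and use the symmetry between $W$ and $W'$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmulti}]
Assume first that $\wh\omega(\xi)=0$ for $|\xi|\ge2^{12L}$, which includes (i). Let $F$ be the sum over the pairs with $m_W\ge N^{-1/16}|I|$, and let $G$ be the sum over the others.

Consider a pair occurring in $F$. After a translation and a dilation, which do not change the ratio $\Vert A(\omega,u_W,v_W)\Vert_1/m_W$, we may assume $I=[0,1)$ and $J\subset[2,4)$. Since $\Vert u_W\Vert_1$ and $\Vert v_W\Vert_1$ are $O(1)$, both are $\gtrsim N^{-1/16}$. By \eqref{adm1}, the probability measures with densities $|u_W|/\Vert u_W\Vert_1$ and $|v_W|/\Vert v_W\Vert_1$ satisfy \eqref{spread}. By \eqref{fourier}, the Fourier transform of $A(\omega,u_W,v_W)$ is $m_WS\wh\omega$ with
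$$\kappa(y,z)=(z-y)^{-3/2}\sgn u_W(y)\,\sgn v_W(z).$$
Proposition \ref{propgap}, with $12L$ in place of $L$, gives $\Vert A(\omega,u_W,v_W)\Vert_2\lesssim\varepsilon m_W$, where $\varepsilon:=2^{-cs^2/L}$. We use this on $\{|x|\le1/\varepsilon\}$ and \eqref{size} on the complement, and obtain
$$\Vert A(\omega,u_W,v_W)\Vert_1\lesssim\varepsilon^{1/2}m_W .$$
This proves the bound for $F$.

Let $G_l$ be the part of $G$ with $|I|=2^l$. By \eqref{size} and the Cauchy--Schwarz inequality, $\Vert G_l\Vert_2^2$ is at most a constant times the sum of $m_W^2/|I|$ over the pairs occurring in $G_l$. For these pairs $m_W^2/|I|\le N^{-1/16}m_W$. By \eqref{fourier}, $\wh{G_l}$ is supported in $\{2^{-l-2}\le|\eta|\le2^{12L-l}\}$, and these sets overlap $O(L)$ times. Therefore
$$\Vert G\Vert_2^2\lesssim L\sum_l\Vert G_l\Vert_2^2\lesssim s^2N^{-1/16}\sum_Wm_W,$$
as required.

In the case (iii), we split $\omega=P_\Lambda\omega+(\omega-P_\Lambda\omega)$ with $\Lambda:=2^{11L}$. In view of \eqref{smoothing}, the first term has just been treated. The second is covered by Lemma \ref{lemhigh} with $H=2^L$.

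Finally, (ii) reduces to (iii) through the identity
$$A(\omega,u_W,v_W)(-x)=A\big(\omega(1-\cdot),v_W(-\cdot),u_W(-\cdot)\big)(x).$$
Indeed, $(-J,-I)$ is a Whitney pair up to endpoints, and the reflected family is $s$-admissible because $J\subset U$ implies $I\subset7U$.
\end{proof}

\section{Proof of the upper bounds}

All three upper bounds follow from one statement. Recall that $\vartheta(\delta)=\delta+\vartheta_\Omega(\delta)$.

\begin{proposition}\label{propmain}
Let $|\Omega|\le1$. For $i=1,2$, let $w_i:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $w_i(1)\le2$ and $w_i(2t)\le2w_i(t)$. Suppose that $D\ge1$ satisfies
\begin{equation}\label{hyp}
\sum_{k\in\bbn:\,2^{k^2}\le t}\frac{\vartheta(2^{-k^2})}{w_{3-i}(2^{k^2})}\le D\,w_i(t),\qquad t>0,\quad i=1,2 .
\end{equation}
Then for all $f_1,f_2\in L^2(\bbr)$,
$$\big|\{|T_\Omega(f_1,f_2)|>D\}\big|\lesssim\Gamma:=\sum_{i=1}^2\int_\bbr\min\{|f_i|,|f_i|^2\}\,w_i(|f_i|)\,dx .$$
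\end{proposition}

\subsection{Calder\'on--Zygmund decomposition}

By truncation, dyadic averaging, and Theorem \ref{thmA}, we may assume that $f_1$ and $f_2$ are finite linear combinations of characteristic functions of dyadic intervals. Let $\{Q\}$ be the finite family of maximal dyadic intervals on which $\sum_i|f_i|w_i(|f_i|)$ has average greater than $8$. These averages are at most $16$. Since $tw_i(t)\le2$ for $t\le1$, we have
$$\sum_Q|Q|\le\Gamma .$$
Let $b_{i,Q}$ be equal to $f_i$ minus its average on $Q$, and to zero outside $Q$. Put $b_i:=\sum_Qb_{i,Q}$ and $g_i:=f_i-b_i$. Then
\begin{equation}\label{cz}
|g_i|\le16,\qquad\Vert g_i\Vert_2^2\lesssim\Gamma,\qquad\int|b_{i,Q}|\,w_i(|b_{i,Q}|)\lesssim|Q|.
\end{equation}

Define
$$h_{1,Q}:=g_1+\sum_{|Q'|<|Q|}b_{1,Q'},\qquad h_{2,Q}:=g_2+\sum_{|Q'|\le|Q|}b_{2,Q'} .$$
The function $h_{i,Q}$ depends on $Q$ only through $|Q|$. It equals $f_i$ on the intervals $Q'$ in the sum and $g_i$ elsewhere. Consequently,
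\begin{equation}\label{hbound}
\int_U|h_{i,Q}|\,w_i(|h_{i,Q}|)\lesssim|U|\qquad\text{for all intervals $U$ with }|U|\ge|Q|.
\end{equation}

We have
$$T_\Omega(f_1,f_2)=T_\Omega(g_1,g_2)+\sum_QT_\Omega(b_{1,Q},h_{2,Q})+\sum_QT_\Omega(h_{1,Q},b_{2,Q}).$$
The first term has $L^1$ norm $O(\Gamma)$ by Theorem \ref{thmA}. Outside the set $E:=\bigcup_Q3Q$, whose measure is at most $3\Gamma$, the other terms are absolutely convergent integrals. We split them according to $y<z$ or $y>z$. The four resulting sums are handled in the same way, after replacing $K(Y_1,Y_2)$ by $K(Y_2,Y_1)$ or reflecting the line. So we consider only
$$B(x):=\sum_Q\iint_{y<z}K(x-y,x-z)\,b_{1,Q}(y)\,h_{2,Q}(z)\,dy\,dz .$$
By Chebyshev's inequality, it is enough to show that outside $E$,
\begin{equation}\label{goal}
B=F+G,\qquad\Vert F\Vert_1\lesssim D\,\Gamma,\qquad\Vert G\Vert_2^2\lesssim\Gamma .
\end{equation}

\subsection{Proof of \eqref{goal}}

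We decompose $\{y<z\}$ into Whitney squares $I\times J$. On those with $|I|\le|Q|$ we have $z\in9Q$ if $y\in Q$, and we use $|K(x-y,x-z)|\le|x-y|^{-2}$. Their contribution to the term indexed by $Q$ has $L^1((3Q)^c)$ norm at most
$$\frac C{|Q|}\Vert b_{1,Q}\Vert_1\int_{9Q}|h_{2,Q}|\lesssim|Q|,$$
and we include it in $F$.

For $s\in\bbn$ and $N=2^s$, let $\WW_s$ be the set of Whitney pairs $W=(I,J)$ such that $I$ contains some $Q$ with $|Q|=|I|/N$. For such a pair, put
$$u_W:=\sum_{Q\subset I,\ |Q|=|I|/N}b_{1,Q},\qquad v_W:=h_{2,Q}\,\chi_J\quad(|Q|=|I|/N).$$
The remaining part of $B$ is $\sum_{s\in\bbn}B_s$, where $B_s:=\mathbf A(\omega_\Omega,u,v)$ is the sum over $\WW_s$. By \eqref{cz} and \eqref{hbound}, condition \eqref{adm1} holds and
$$M_W\lesssim\sum_{Q\subset I,\ |Q|=|I|/N}|Q|.$$
For fixed $s$, each $Q$ occurs in at most two pairs. Hence the family is $s$-admissible, and $\sum_{W\in\WW_s}M_W\lesssim\Gamma$.

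We first remove the low frequencies. Let $\omega:=P_{\sqrt N}\,\omega_\Omega$ and $t:=(x-y)/(z-y)$. Then
$$\partial_y\big[(z-y)^{-2}\omega(t)\big]=(z-y)^{-3}\big[2\omega(t)+(t-1)\omega'(t)\big].$$
Put $\Delta:=1+\dist(x,I)/|I|$, so that $\Delta\sim1+|t|$. By \eqref{smoothing}, as $y$ ranges over $Q$, the function $(z-y)^{-2}\omega(t)$ varies by at most
$$C|I|^{-2}\min\{N^{-1/2}\Delta^{-1},\Delta^{-2}\}\le C|I|^{-2}N^{-1/4}\Delta^{-3/2}.$$
Since $\int b_{1,Q}=0$, it follows that
\begin{equation}\label{low}
\big\Vert\mathbf A(P_{\sqrt N}\,\omega_\Omega,u,v)\big\Vert_1\lesssim2^{-s/4}\,\Gamma .
\end{equation}

Next we decompose the frequency of the kernel and the heights of the two inputs simultaneously. Let $j_s:=\lfloor\log_2s\rfloor$. For $0\le j\le j_s$, set $L_j:=2^{-j}s^2\in[s,s^2]$ and
$$\omega^j:=\omega_\Omega-P_{2^{L_j}}\omega_\Omega,\qquad u_W^j:=u_W\chi_{\{|u_W|>2^{L_j}\}},\qquad v_W^j:=v_W\chi_{\{|v_W|>2^{L_j}\}} .$$
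For $j=j_s+1$, set $\omega^j:=\omega_\Omega-P_{\sqrt N}\,\omega_\Omega$, $u^j:=u$, and $v^j:=v$. The part of $B_s$ not covered by \eqref{low} is the telescoping sum
\begin{align}
\mathbf A(\omega^0,u^0,v^0)+\sum_{j=0}^{j_s}\Big[&\mathbf A(\omega^{j+1}-\omega^j,u^{j+1},v^{j+1})+\mathbf A(\omega^j,u^{j+1}-u^j,v^{j+1})\nonumber\\
&+\mathbf A(\omega^j,u^j,v^{j+1}-v^j)\Big].\label{telescope}
\end{align}
After normalizing the profile, Proposition \ref{propmulti} applies with $L=L_j$ to the three terms in the bracket. They satisfy (i), (ii), and (iii), respectively.

For $0\le j\le j_s$, the estimates \eqref{jackson} and \eqref{hbound} give
$$\max_{i\le j}\Vert\omega^i\Vert_*\sum_{W\in\WW_s}\frac{\Vert u_W^j\Vert_1\Vert v_W^j\Vert_1}{|I|}\lesssim\mathcal R(L_j),$$
where
$$\mathcal R(L):=\frac{\vartheta(2^{-L})}{w_2(2^L)}\int_{\{|b_1|>2^L\}}|b_1|\,dx .$$
By \eqref{size}, the first term of \eqref{telescope} has $L^1$ norm $O(\mathcal R(L_0))$. For $j<j_s$, the $L^1$ part of the $j$-th bracket has norm $O(2^{-c2^j}\mathcal R(L_{j+1}))$. For $j=j_s$ it has norm $O(2^{-cs}\Gamma)$, because $L_{j_s}<2s$. Each of the $3(j_s+1)$ parts in $L^2$ has norm $O(2^{-cs}\Gamma^{1/2})$. Together with \eqref{low}, this shows that $B_s=F_s+G_s$, where
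$$\Vert F_s\Vert_1\lesssim2^{-cs}\Gamma+\sum_{j=0}^{j_s}2^{-c2^j}\mathcal R(2^{-j}s^2),\qquad\Vert G_s\Vert_2\lesssim2^{-cs}\Gamma^{1/2}.$$

It remains to sum the terms involving $\mathcal R$. Fix $j$ and let $s\ge2^j$ vary. Then $k:=\lfloor2^{-j/2}s\rfloor$ is at least $1$, and it takes each value $O(2^{j/2})$ times. Since $\mathcal R$ is nonincreasing, \eqref{hyp} and \eqref{cz} yield
$$\sum_{s\ge2^j}\mathcal R(2^{-j}s^2)\lesssim2^{j/2}\sum_{k\in\bbn}\mathcal R(k^2)\le2^{j/2}D\int|b_1|\,w_1(|b_1|)\lesssim2^{j/2}D\,\Gamma .$$
As $\sum_j2^{j/2}2^{-c2^j}<\infty$, we obtain \eqref{goal}. Proposition \ref{propmain} is proved. \qed

\subsection{Proof of Theorem \ref{thmorlicz}}

We may assume $a_1,a_2\le1$. Take $w_i(t):=(\log_2(2+t))^{a_i}$ and use $\vartheta(2^{-k^2})\le3$. Condition \eqref{hyp} then follows from
$$\sum_{1\le k\le M}k^{-2a_{3-i}}\lesssim_{a_1,a_2}M^{2a_i},\qquad M\ge1,$$
which holds under our assumptions on $a_1$ and $a_2$. Thus $D$ depends only on $a_1,a_2$. We apply Proposition \ref{propmain} to $Df_1/\lambda_1$ and $f_2/\lambda_2$. \qed

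\subsection{Proof of the upper bound in Theorem \ref{thmnorm}}

Take $w_i(t):=(1+t)^{p_i-1}$. For $t\ge1$ we have
$$\sum_{k\in\bbn}2^{-(p_2-1)k^2}\lesssim\sqrt{p_2'}\qquad\text{and}\qquad\sqrt{\log_2t}\lesssim\sqrt{p_2'}\;t^{p_2-1}.$$
These give \eqref{hyp} for $i=1$ and $i=2$, respectively, with $D\sim\sqrt{p_2'}$. Also, $\min\{t,t^2\}w_i(t)\le2t^{p_i}$. If $\Vert f_i\Vert_{p_i}=1$ and $\tau>0$, Proposition \ref{propmain} applied to $\tau^{1/p_i}f_i$ gives
$$\big|\{|T_\Omega(f_1,f_2)|>D\tau^{-1/p}\}\big|\lesssim\tau .$$
Since $1/p\le2$, this is the desired bound. \qed

\subsection{Proof of Theorem \ref{thmdini}}

We may assume that the integral is finite, so that $\Omega$ is continuous, and that $\Vert\Omega\Vert_\infty=1$. Take $w_1=w_2=1$ and $D:=1+\sum_{k\in\bbn}\vartheta(2^{-k^2})$. The measure $d\delta/(\delta\sqrt{\log(1/\delta)})$ gives the same mass to all the intervals $[2^{-k^2},2^{-(k-1)^2}]$. Hence
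$$D\lesssim1+\int_0^{1/2}\frac{\vartheta_\Omega(\delta)}{\sqrt{\log(1/\delta)}}\,\frac{d\delta}{\delta}.$$
We conclude as in the preceding proof, with $p_1=p_2=1$. \qed

\section{Proof of the lower bounds}

We follow the arithmetic construction of Honz\'ik \cite[Sections 2 and 4]{Ho}, keeping track of the smoothness of the kernel and the height of the inputs. A random shift takes the place of his overlap lemmas.

\begin{lemma}\label{lemexample}
For every sufficiently large integer $P$, there are a function $\Omega_P$ of mean zero on $\bbs^1$ and a compactly supported $f_P\ge0$ with the following properties:
\begin{enumerate}
\item $|\Omega_P|\le1$ and $\Vert f_P\Vert_1=P$;
\item the Lipschitz constant of $\Omega_P$ and $\Vert f_P\Vert_\infty$ are at most $e^{CP^3}$;
\item $T_{\Omega_P}(f_P,f_P)\gtrsim\log P$ on a subset of $[0,P]$ of measure $\gtrsim P$.
\end{enumerate}
\end{lemma}

\begin{proof}
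Let $\mathcal D$ be the set of positive divisors of $q:=(P!)^{P+1}$, and let $\mathcal D'$ be that of $(P!)^P$. Then $q\le e^{P^3}$ and
$$\#\mathcal D\le(1+1/P)^P\,\#\mathcal D'\le3\,\#\mathcal D',\qquad d\,\mathcal D'\subset\mathcal D\quad\text{for }1\le d\le P .$$
Put $\varepsilon:=(100\,\#\mathcal D')^{-1}$, and write $\Vert\cdot\Vert$ for the distance to $\bbz$. For $\theta\in\bbt=\bbr/\bbz$, let
$$G_\theta:=\bigcup_{k\in\mathcal D'}\{x\in\bbt:\Vert kx-\theta\Vert\le\varepsilon\}.$$
If $k\ne k'$, the map $(x,\theta)\mapsto(kx-\theta,k'x-\theta)$ preserves the measure of $\bbt^2$. By inclusion--exclusion,
$$\int_\bbt|G_\theta|\,d\theta\ge2\varepsilon\,\#\mathcal D'-2\varepsilon^2(\#\mathcal D')^2>\frac1{100}.$$
We fix $\theta$ with $|G_\theta|\ge1/100$.

Let $\psi$ be equal to $1$ on $[0,2]$, to $0$ on $[3,\infty)$, and linear in between. Define
$$\varphi(t):=\max_{k\in\mathcal D}\psi\big(\Vert kt-\theta\Vert/\varepsilon\big),\qquad\eta(t):=\max\{0,\min\{t,1-t\}\}.$$
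The Lipschitz constant of $\varphi$ is at most $q/\varepsilon\le100q^2$, and $\int_0^1\varphi\le6\varepsilon\,\#\mathcal D<\frac14$. Hence $\varphi_0:=4\int\eta\varphi\le\frac12$, and $\omega:=\eta\,(\varphi-\varphi_0)$ has integral zero. Set
$$K(Y_1,Y_2):=\frac1{(Y_1-Y_2)^2}\,\omega\Big(\frac{Y_1}{Y_1-Y_2}\Big)\quad\text{if }Y_1>Y_2,$$
and $K:=0$ otherwise. This kernel is homogeneous of degree $-2$ and vanishes unless $Y_1>0>Y_2$. Its restriction $\Omega_P$ to $\bbs^1$ is bounded by $1$, has Lipschitz constant $O(q^2)$, and satisfies $\int_{\bbs^1}\Omega_P=\int_\bbr\omega=0$.

With $h:=\varepsilon/q$, let
$$f_P:=\frac1h\sum_{i=1}^P\chi_{[i,i+h]},\qquad E_P:=\Big\{x\in\Big[\frac P3,\frac{2P}3\Big]:\ x\bmod1\in G_\theta\setminus[0,h]\Big\}.$$
Then $|E_P|\gtrsim P$, and $E_P$ does not meet the support of $f_P$. Let $x\in E_P$ and choose $k\in\mathcal D'$ with $\Vert kx-\theta\Vert\le\varepsilon$. Only the points with $y<x<z$ contribute to \eqref{defT}. Suppose that $y\in[i,i+h]$ and $z\in[i+d,i+d+h]$, where $1\le d\le P$, and let $t:=(x-y)/(z-y)\in(0,1)$. From $x=(1-t)y+tz$ we get $|td-(x-i)|\le h$, and therefore
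$$\Vert kd\,t-\theta\Vert\le\Vert kx-\theta\Vert+kh\le2\varepsilon .$$
Since $kd\in\mathcal D$, we have $\varphi(t)=1$ and $\omega(t)\ge\eta(t)/2$. Thus, for almost every $x\in E_P$,
$$T_{\Omega_P}(f_P,f_P)(x)\ge\frac12\iint_{y<x<z}\eta\Big(\frac{x-y}{z-y}\Big)\frac{f_P(y)f_P(z)}{(z-y)^2}\,dy\,dz .$$
For each integer $l$ with $2\le2^l\le P/8$, the region in which both $x-y$ and $z-x$ lie in $[2^l,2^{l+1})$ contributes $\gtrsim1$. This proves (3).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmnorm}]
Choose $P\sim(p_2')^{1/3}$ large enough for Lemma \ref{lemexample}. Since $p_1'\ge p_2'$, we have
$$\Vert f_P\Vert_{p_i}\le P^{1/p_i}e^{CP^3/p_i'}\lesssim P^{1/p_i},\qquad i=1,2 .$$
On the other hand, $\Vert T_{\Omega_P}(f_P,f_P)\Vert_{L^{p,\infty}}\gtrsim P^{1/p}\log P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmneg}]
Let $\mathcal X$ be the Banach space of continuous functions of mean zero on $\bbs^1$ with finite norm
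$$\Vert\Omega\Vert_{\mathcal X}:=\Vert\Omega\Vert_\infty+\sup_{\delta>0}\vartheta_\Omega(\delta)\big(\log\log(e^e+1/\delta)\big)^\gamma .$$
Write $\ell:=\log P$. By Lemma \ref{lemexample}, $\Vert\Omega_P\Vert_{\mathcal X}\lesssim\ell^\gamma$. The linear maps
$$\Omega\longmapsto P^{-2}\ell^{-a_1-a_2}\,T_\Omega(f_P,f_P)\,\chi_{[0,P]}$$
are continuous from $\mathcal X$ to $L^{1/2,\infty}$ by Theorem \ref{thmA}, and their norms are $\gtrsim\ell^{1-a_1-a_2-\gamma}$. The Banach--Steinhaus theorem, which holds for quasi-normed targets, provides $\Omega\in\mathcal X$ whose images are unbounded as $P\to\infty$.

Suppose that the modified inequality \eqref{orlicz} held for this $\Omega$ with some constant. For $\lambda\ge1$, take $\lambda_1=\lambda^{1/2}\ell^{(a_1-a_2)/2}$ and $\lambda_2=\lambda/\lambda_1$. Since $\log\log(e^e+f_P/\lambda_i)\lesssim\ell$, we would get
$$\big|\{x\in[0,P]:|T_\Omega(f_P,f_P)(x)|>\lambda\}\big|\lesssim_\Omega P\,\ell^{(a_1+a_2)/2}\lambda^{-1/2}.$$
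For $\lambda<1$ this bound is trivial. The images of $\Omega$ would then be bounded in $L^{1/2,\infty}$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 449--472.

\bibitem{Bo} J. Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem{BY} J. Bourgain and A. Yehudayoff, \emph{Expansion in $\mathrm{SL}_2(\bbr)$ and monotone expanders}, Geom. Funct. Anal. \textbf{23} (2013), 1--41.

\bibitem{Ce1} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{Ce2} X. Cen, \emph{Sharp characterizations of weak-type estimates and pointwise convergence for multilinear rough singular integral operators}, arXiv:2612.45473.

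\bibitem{Ch} M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. (2) \textbf{128} (1988), 19--42.

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators. II}, Invent. Math. \textbf{93} (1988), 225--237.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018), 54--78.

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'ikov\'a, \emph{Failure of the H\"ormander kernel condition for multilinear Calder\'on--Zygmund operators}, C. R. Math. Acad. Sci. Paris \textbf{357} (2019), 382--388.

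\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{Ho} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{LV} E. Lindenstrauss and P. P. Varj\'u, \emph{Spectral gap in the group of affine transformations over prime fields}, arXiv:1409.3564.

\bibitem{LZ} G. Lu and P. Zhang, \emph{Multilinear Calder\'on--Zygmund operators with kernels of Dini's type and applications}, Nonlinear Anal. \textbf{107} (2014), 92--117.

\bibitem{OSS} T. Orponen, N. de Saxc\'e, and P. Shmerkin, \emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem{PS} G. Petridis and I. E. Shparlinski, \emph{Bounds on trilinear and quadrilinear exponential sums}, arXiv:1604.08469.

\bibitem{Se} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

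\end{thebibliography}

\end{document}
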